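\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\WC}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp asymptotics in the vector Carleson embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

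\begin{document}

\maketitle

\begin{abstract}
Rydhe showed that the norm of an $N$-dimensional Carleson embedding can grow like $(\log N)^{1/2}$ when the density of the measure is the tensor square of an analytic function. We prove that the optimal growth is $\frac1\pi\log N+O(1)$, both for such measures and for arbitrary ones, and that an explicit polynomial attains it. More generally, we determine, up to a bounded term, the largest possible embedded norm of a function with prescribed covariance operator, in any dimension. It follows that an operator $S$ restores the infinite-dimensional embedding theorem if and only if its singular values satisfy $\sum_n s_n^2\log(n+1)/n<\infty$.
\end{abstract}

\section{Introduction}

Let $\HC$ be a separable complex Hilbert space of dimension $N\in[1,\infty]$, and let $\mu$ be a measure on the unit disc $\D$ whose values are positive bounded operators on $\HC$. The Poisson extension of $f\in L^2(\T,\HC)$ is denoted by $\PC f$, or just by $f$. The Carleson embedding problem is to estimate
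\[
\|\PC f\|_\mu=\Big(\int_\D\langle d\mu\,\PC f,\PC f\rangle\Big)^{1/2}
\]
in terms of $\|f\|_2$, for $f$ in $L^2=L^2(\T,\HC)$ or in its analytic subspace $H^2$.

There are two customary ways to measure the size of $\mu$. For a proper arc $I\subset\T$ of normalized length $|I|$, put $Q_I=\{r\zeta;\ \zeta\in I,\ 1-|I|<r<1\}$, and put $Q_\T=\D$. The Carleson intensity and the reproducing kernel constant of $\mu$ are
\[
\|\mu\|_\IC=\sup_{I}\frac{\|\mu(Q_I)\|}{|I|},\qquad
\|\mu\|_\KC=\sup_{z\in\D}\Big\|\int_\D\frac{1-|z|^2}{|1-\bar wz|^2}\,d\mu(w)\Big\|.
\]
They are comparable, by the scalar result \cite[Lemma VI.3.3]{Garnett} applied to the measures $\langle\mu(\cdot)e,e\rangle$. Since we care about leading constants, we treat both: \emph{in every statement below, $\|\mu\|_*$ may be read as either $\|\mu\|_\IC$ or $\|\mu\|_\KC$}, and is assumed finite.

If $N<\infty$, then $\|\PC\|_{L^2\to L^2(\mu)}\le C\log(N+1)\|\mu\|_*^{1/2}$. This bound goes back to Katz \cite{Katz} and to Nazarov, Treil, and Volberg \cite{NTV}. The latter authors also gave a dyadic example with growth $(\log N)^{1/2}$. Nazarov, Pisier, Treil, and Volberg \cite{NPTV} proved that the order $\log N$ is optimal. Goldberg \cite{Goldberg} gave an explicit dyadic example of this order, and Mei \cite{Mei} gave a further proof based on triangular truncation.

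Motivated by Hankel-type operators in control theory, Rydhe \cite{Rydhe} considered the much smaller class of measures
\[
d\mu_\phi(w)=\phi(w)\otimes\phi(w)(1-|w|^2)\,dA(w),\qquad \phi:\D\to\HC\text{ analytic}.
\]
In our normalization, his main theorem reads as follows.

\begin{proposition}[\cite{Rydhe}]\label{Prop:Rydhe}
There is a universal $c>0$ such that, for each $N<\infty$, an explicit analytic $\phi\ne0$ satisfies
\[
\|\PC\|_{H^2\to L^2(\mu_\phi)}\ge c(\log N)^{1/2}\|\mu_\phi\|_\IC^{1/2}.
\]
\end{proposition}

The possibility that $(\log N)^{1/2}$ is optimal for rank one densities is left open in \cite{Rydhe}. Our first result rules it out. It also identifies the leading constant for general measures, which to our knowledge was not known.

\begin{theorem}\label{Thm:Main}
There is a universal constant $C$ such that the following holds whenever $N<\infty$.
\begin{itemize}
\item[$(i)$] Every measure $\mu$ satisfies
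\[
\|\PC\|_{L^2\to L^2(\mu)}\le\Big(\frac1\pi\log N+C\Big)\|\mu\|_*^{1/2}.
\]
\item[$(ii)$] Let $\{e_l\}_{l=1}^N$ be an orthonormal basis of $\HC$, let $q=(N+1)^6$, and put
\[
\phi_N(w)=\sum_{1\le l\le j\le N}\frac{q^{2j}}{j-l+1}\,w^{q^{2j}+q^{2l-1}}e_l.
\]
Then $\mu=\mu_{\phi_N}$ satisfies $1\le\|\mu\|_*\le C$ and
\[
\|\PC\|_{H^2\to L^2(\mu)}\ge\Big(\frac1\pi\log N-C\Big)\|\mu\|_*^{1/2}.
\]
\end{itemize}
\end{theorem}

Behind this lies a statement in which the dimension plays no role. The covariance of $f\in L^2$ is the operator $\Sigma_f=\int_\T f\otimes f\,dm$, whose trace is $\|f\|_2^2$. For a positive trace class operator $\Sigma$ with nonzero eigenvalues $\lambda_l$, repeated according to multiplicity, we define
\[
\EC(\Sigma)=\int_0^{\tr\Sigma}\Big(\sum_{\lambda_l\le t}\lambda_l\Big)^{1/2}\frac{dt}{t}\in[0,\infty].
\]
For instance, $\EC(\Sigma)=\log N$ if $\Sigma$ has $N$ eigenvalues, all equal to $1/N$.

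\begin{theorem}\label{Thm:Cov}
There is a universal constant $C$ such that the following holds for every $N\le\infty$ and every positive trace class operator $\Sigma$ on $\HC$.
\begin{itemize}
\item[$(i)$] If $f\in L^2$ and $\Sigma_f=\Sigma$, then every $\mu$ with $\|\mu\|_*\le1$ satisfies
\[
\|\PC f\|_\mu\le\frac1\pi\EC(\Sigma)+C\|f\|_2.
\]
\item[$(ii)$] There exist $f\in H^2$ with $\Sigma_f=\Sigma$, and an analytic $\phi$ with $\|\mu_\phi\|_*\le1$, such that
\[
\|\PC f\|_{\mu_\phi}\ge\frac1\pi\EC(\Sigma)-C\|f\|_2.
\]
This includes the case $\EC(\Sigma)=\infty$.
\end{itemize}
\end{theorem}

We record two consequences for $N=\infty$. Of the two counterexamples in \cite{Rydhe}, one is explicit and the other has the form $\mu_\phi$. A single example can have both properties.

\begin{corollary}\label{Cor:Explicit}
Let $N_p=2^{4^p}$, $\HC=\bigoplus_{p\ge1}\C^{N_p}$, and $\phi=\bigoplus_{p\ge1}2^{-p}\phi_{N_p}$. Then $\phi$ is analytic, $\|\mu_\phi\|_\IC<\infty$, and $\PC:H^2\to L^2(\mu_\phi)$ is unbounded.
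\end{corollary}

The second consequence says exactly how much compactness is needed to repair the embedding theorem. For a bounded operator $S$, let $s_n$ be the distance from $S$ to the operators of rank less than $n$.

\begin{corollary}\label{Cor:Singular}
Let $N=\infty$. For a bounded operator $S$ on $\HC$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\sum_{n\ge1}s_n^2\,\frac{\log(n+1)}{n}<\infty$.
\item[$(ii)$] The map $f\mapsto\PC Sf$ is bounded from $L^2$ to $L^2(\mu)$ whenever $\|\mu\|_\IC<\infty$.
\item[$(iii)$] $\|\PC Sf\|_{\mu_\phi}<\infty$ whenever $f\in H^2$, $\phi$ is analytic, and $\|\mu_\phi\|_\IC<\infty$.
\end{itemize}
\end{corollary}

Section \ref{Sec:Notation} collects conventions. In Section \ref{Sec:BMOA} we apply the theorems to vector-valued $BMOA$ and deduce the corollaries. Section \ref{Sec:Proof} contains the proofs of the theorems, with the three most technical steps postponed to the end.

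\section{Notation}\label{Sec:Notation}

The letter $C$ and the symbols $\lesssim$, $\approx$ always refer to universal constants. We identify $\T$ with $[0,1)$, and write $m$ for its normalized Lebesgue measure. Area measure is denoted by $A$, and $dA_1=(1-|w|^2)\,dA$. The operator $x\otimes y$ maps $z$ to $\langle z,y\rangle x$. Inequalities between operators are inequalities of quadratic forms.

Let $\DC_j$ be the set of half-open dyadic arcs of length $2^{-j}$, and $\DC=\bigcup_{j\ge0}\DC_j$. If $I\in\DC$ has halves $I'$ and $I''$, its tile is $T_I=Q_I\setminus(Q_{I'}\cup Q_{I''})$. The dyadic extension $\PC^df$ is the function equal to $|I|^{-1}\int_If\,dm$ on $T_I$.

Measures are countably additive in the weak operator topology. If $u$ takes values in a finite-dimensional subspace, then $\|u\|_\mu$ is defined by compressing $\mu$ to that subspace, where it has a density with respect to its trace. For $f\in L^2$ with finite-dimensional range and $r<1$, expansion in a Fourier series gives
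\[
\|\1_{r\D}\PC f\|_\mu\le\frac{2}{1-r}\|\mu(\D)\|^{1/2}\|f\|_2.
\]
We extend the left-hand side to $L^2$ by continuity, and let $r\uparrow1$ to define $\|\PC f\|_\mu$. The result is subadditive and lower semicontinuous in $f$. It agrees with the usual integral for measures given by a density; in particular $\|\PC f\|_{\mu_\phi}^2=\int_\D|\langle f,\phi\rangle|^2dA_1$.

The functional $\phi\mapsto\|\mu_\phi\|_*^{1/2}$ is a supremum of weighted $L^2$-seminorms. By the mean value property it controls $\|\phi(w)\|$ locally uniformly. Thus, if $\sum_p\|\mu_{\phi_p}\|_*^{1/2}<\infty$, then $\phi=\sum_p\phi_p$ is analytic, and Fatou's lemma gives
\begin{equation}\label{Eq:Triangle}
\|\mu_\phi\|_*^{1/2}\le\sum_p\|\mu_{\phi_p}\|_*^{1/2}.
\end{equation}

Given $\Sigma=\sum_l\lambda_le_l\otimes e_l$, with $\{e_l\}$ orthonormal and $\lambda_l>0$, we write
\[
\Lambda(t)=\Big(\sum_{\lambda_l\le t}\lambda_l\Big)^{1/2},\qquad\Sigma_F=\sum_{l\in F}\lambda_le_l\otimes e_l.
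\]
We have $\EC(c^2\Sigma)=c\,\EC(\Sigma)$ for $c>0$, and $\EC(\Sigma_F)$ increases to $\EC(\Sigma)$ as the finite set $F$ increases to the set of all indices. If $\Sigma$ has trace $1$ and rank at most $N$, then
\begin{equation}\label{Eq:Rank}
\EC(\Sigma)\le\int_0^1\min\{1,(Nt)^{1/2}\}\frac{dt}{t}=\log N+2.
\end{equation}

\section{$BMOA$, and the infinite-dimensional case}\label{Sec:BMOA}

For analytic $\psi:\D\to\HC$, let $D\psi=(w\psi)'$. The spaces $BMOA_{\CC^*}(\HC)$ and $BMOA_\WC(\HC)$ of \cite[Section 3]{Rydhe} have the norms
\[
\|\psi\|_{\CC^*}=\|\PC\|_{H^2\to L^2(\mu_{D\psi})},\qquad\|\psi\|_\WC=\|\mu_{D\psi}\|_\KC^{1/2}.
\]
We refer to \cite{Rydhe,RydheHankel} for their relation to reproducing kernel theses for Hankel-type operators. Since $D$ is a bijection on analytic functions, Theorem \ref{Thm:Main} shows that
\[
\|\mathrm{Id}\|_{BMOA_\WC(\C^N)\to BMOA_{\CC^*}(\C^N)}=\frac1\pi\log N+O(1).
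\]
For $N=\infty$, Corollary \ref{Cor:Explicit} provides an explicit function $D^{-1}\phi$ which lies in $BMOA_\WC$ but not in $BMOA_{\CC^*}$.

\begin{proof}[Proof of Corollary \ref{Cor:Explicit}]
Analyticity and finite intensity follow from \eqref{Eq:Triangle}. Testing on functions with values in the $p$th summand shows that the embedding has norm at least $2^{-p}(\frac1\pi4^p\log2-C)$ for every $p$.
\end{proof}

The next proof uses the doubly exponential blocks familiar from Tandori's theorem on orthogonal series \cite{Tandori}.

\begin{proof}[Proof of Corollary \ref{Cor:Singular}]
Assume that $\|S\|\le1$, and put $K_p=2^{2^p}$, $p\ge0$. Since $s_n$ is nonincreasing, $(i)$ is equivalent to $\sum_p4^ps_{K_p}^2<\infty$.

If $(i)$ holds, then $S$ is compact, with a Schmidt expansion $S=\sum_ns_ne_n\otimes e_n'$. Let $\Pi_p$ be the orthogonal projection onto the span of $\{e_n';\ K_p\le n<K_{p+1}\}$. If $\|\mu\|_\IC\le1$, then Theorem \ref{Thm:Main}$(i)$, applied to compressions of $\mu$, yields
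\[
\|\PC Sf\|_\mu\lesssim s_1\|f\|_2+\sum_p2^ps_{K_p}\|\Pi_pf\|_2.
\]
The Cauchy--Schwarz inequality now gives $(ii)$. Clearly $(ii)$ implies $(iii)$.

Suppose that $(i)$ fails. Property $(iii)$ passes from $S$ to $SX$ for any bounded $X$. If $S$ is not compact, then some $SX$ is an orthogonal projection of infinite rank, and hence another is a compact contraction violating $(i)$. So we may assume that $S$ has a Schmidt expansion as above. Choose $\xi_p\ge0$ with $\sum_{p\ge1}\xi_p^2\le1$ and $\sum_{p\ge1}2^ps_{K_p}\xi_p=\infty$, and let
\[
\Sigma=\sum_{p\ge1}\ \sum_{K_p/2<n\le K_p}\frac{s_n^2\xi_p^2}{K_p}\,e_n\otimes e_n.
\]
For $K_p^{-1}\le t\le K_{p-1}^{-1}$ we have $\Lambda(t)\ge s_{K_p}\xi_p/\sqrt2$, so $\EC(\Sigma)=\infty$. Take $f$ and $\phi$ from Theorem \ref{Thm:Cov}$(ii)$. The function $g=\sum_ns_n^{-1}\langle f,e_n\rangle e_n'$ belongs to $H^2$, since $\|g\|_2^2=\frac12\sum_p\xi_p^2$. As $Sg=f$, property $(iii)$ fails.
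\end{proof}

\section{Proofs of Theorems \ref{Thm:Main} and \ref{Thm:Cov}}\label{Sec:Proof}

The lower bounds come from triangular matrices. As in \cite{NTV,Rydhe}, we let each coordinate oscillate at its own frequency. We separate the frequencies so widely that monomials can replace the wavelets of \cite{Rydhe}, and almost nothing is lost in the constants. The relevance of triangular truncation and of the Hilbert matrix is known from \cite{NPTV,Goldberg,Mei}, and the norm of triangular truncation itself is asymptotic to $\frac1\pi\log N$ \cite{ACN}.

For the upper bound we pass to a martingale, and run it on a clock determined by $\mu$ and $\Sigma$. In the new time, the martingale is the convolution of its increments with the Heaviside function. We factor the main part of this kernel into two square integrable kernels, in the spirit of the factorization method for stochastic convolutions \cite{DKZ}.

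Subsection \ref{Subsec:Lacunary} turns matrices into analytic functions, and Subsection \ref{Subsec:Lower} derives the lower bounds. The martingale estimate is proved in Subsection \ref{Subsec:Martingale}, and the upper bounds in Subsection \ref{Subsec:Upper}. Three lemmas are stated along the way, and proved in Subsection \ref{Subsec:Lemmas}.

\subsection{The lacunary construction}\label{Subsec:Lacunary}

We say that a lower triangular matrix $a=(a_{jl})_{j,l=1}^N$ has \emph{contractive corners} if each submatrix $(a_{jl})_{j\ge k,\,l\le k}$, $1\le k\le N$, has operator norm at most $1$. All rows and columns of $a$ then have norm at most $1$. The lower triangular part of any contraction has contractive corners.

Given such a matrix and an integer $q\ge2$, put $n_l=q^{2l-1}$, $M_j=q^{2j}$, and
\begin{equation}\label{Eq:Phi}
h_j(w)=\frac{M_j}{\sqrt\pi}w^{M_j},\qquad\phi(w)=\sum_{j=1}^Nh_j(w)\sum_{l\le j}\overline{a_{jl}}\,w^{n_l}e_l.
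\end{equation}
The integral $\int_\D|w|^{2\alpha}(1-|w|^2)^\beta dA$ equals $\pi B(\alpha+1,\beta+1)$, where $B$ is the beta function. This gives
\begin{equation}\label{Eq:Beta}
\begin{gathered}
1-\frac3{M_j}\le\int_\D|h_j|^2dA_1\le\int_\D\frac{|h_j|^2}{|w|}dA_1\le1,\qquad\int_\D|h_j|^2dA\le M_j,\\
\int_\D|h_j|^2(1-|w|^2)\,dA_1\le\frac2{M_j},\qquad\int_\D|h_ih_j|\,dA_1\le\frac4{q^2}\quad(i\ne j).
\end{gathered}
\end{equation}

\begin{lemma}\label{Lemma:Intensity}
The function \eqref{Eq:Phi} satisfies $\|\mu_\phi\|_*\le1+CN^2q^{-1/2}$.
\end{lemma}

For a unit vector $y\in\C^N$, we test the embedding on $f(w)=\sum_ly_lw^{n_l}e_l$. Its covariance is $\sum_l|y_l|^2e_l\otimes e_l$, and
\begin{equation}\label{Eq:Pairing}
\langle f(w),\phi(w)\rangle=\sum_j\overline{h_j(w)}\sum_{l\le j}a_{jl}y_l|w|^{2n_l}.
\end{equation}
Terms with different $j$ are orthogonal on each circle $|w|=r$. The inner sum and the number $(ay)_j$ both have modulus at most $1$, and they differ by at most $n_j(1-|w|^2)$. Hence \eqref{Eq:Beta} yields
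\begin{equation}\label{Eq:Test}
\|f\|_{\mu_\phi}^2\ge\|ay\|^2-\frac{7N}{q}.
\end{equation}

\subsection{Choosing the matrix}\label{Subsec:Lower}

\begin{proof}[Proof of Theorem \ref{Thm:Main}$(ii)$]
Let $a_{jl}=\frac1{\pi(j-l+1)}$ for $l\le j$. Hilbert's inequality \cite[Chapter IX]{HLP} says that the matrix $(\frac1{i+i'+1})_{i,i'\ge0}$ has norm $\pi$. Taking $i=j-k$ and $i'=k-l$, we see that $a$ has contractive corners. For $y=N^{-1/2}(1,\dots,1)$,
\[
\|ay\|\ge\langle ay,y\rangle\ge\frac1{\pi N}\sum_{j=1}^N\log j\ge\frac{\log N-1}{\pi}.
\]
With $q=(N+1)^6$, Lemma \ref{Lemma:Intensity} and \eqref{Eq:Test} give
\[
\|\mu_\phi\|_*\le1+\frac CN,\qquad\|f\|_{\mu_\phi}\ge\frac1\pi\log N-C.
\]
Since $\phi_N=\pi^{3/2}\phi$, it only remains to note that
\[
\|\mu_{\phi_N}\|_*\ge\int_\D|\langle\phi_N,e_1\rangle|^2dA_1\ge\int_\D q^4|w|^{2(q^2+q)}dA_1\ge1.\qedhere
\]
\end{proof}

A general covariance requires a matrix adapted to its eigenvalues.

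\begin{lemma}\label{Lemma:Matrix}
Let $\Sigma$ have trace $1$ and rank $N<\infty$. There is an ordering $\lambda_1,\dots,\lambda_N$ of its nonzero eigenvalues, and a matrix $a$ with contractive corners, such that $y=(\lambda_l^{1/2})_{l=1}^N$ satisfies
\[
\|ay\|\ge\frac1\pi\EC(\Sigma)-C.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm:Cov}$(ii)$]
We may assume that $\tr\Sigma=1$. Let $F$ be a finite nonempty set of indices. Apply Lemma \ref{Lemma:Matrix} to $\Sigma_F/\tr\Sigma_F$, then Lemma \ref{Lemma:Intensity} and \eqref{Eq:Test}, and rescale. For every sufficiently large $q$ we obtain polynomials $f_F$ and $\phi_F$, with values in the span of $\{e_l\}_{l\in F}$, such that
\[
\Sigma_{f_F}=\Sigma_F,\qquad\|\mu_{\phi_F}\|_*\le1,\qquad\|f_F\|_{\mu_{\phi_F}}\ge\frac1\pi\EC(\Sigma_F)-C.
\]

If $\EC(\Sigma)<\infty$, choose $F$ with $\EC(\Sigma_F)\ge\EC(\Sigma)-1$, and let $\phi=\phi_F$. To obtain $f$, add to $f_F$ a term $\lambda_l^{1/2}w^{k_l}e_l$ for each $l\notin F$, with distinct exponents $k_l$ not occurring in $f_F$. Then $\Sigma_f=\Sigma$, and the added terms do not affect $\langle f,\phi\rangle$.

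If $\EC(\Sigma)=\infty$, then this remains so after deleting finitely many eigenvalues, because $\Lambda$ is unchanged near $0$. Thus there are disjoint finite sets $F_p$, $p\ge1$, with $\EC(\Sigma_{F_p})\ge4^p$. Choose the corresponding parameters $q_p$ so large that the intervals $[q_p,q_p^{2|F_p|}]$ are disjoint. Let $\phi=\sum_p2^{-p}\phi_{F_p}$, and let $f$ be $\sum_pf_{F_p}$, completed as before. Then $\Sigma_f=\Sigma$, and $\|\mu_\phi\|_*\le1$ by \eqref{Eq:Triangle}. By \eqref{Eq:Pairing}, the functions $\langle f_{F_p},\phi_{F_p}\rangle$ are orthogonal on each circle $|w|=r$. Consequently
\[
\|f\|_{\mu_\phi}^2=\sum_p4^{-p}\|f_{F_p}\|_{\mu_{\phi_{F_p}}}^2=\infty.\qedhere
\]
\end{proof}

\subsection{Changing the clock}\label{Subsec:Martingale}

\begin{proposition}\label{Prop:Martingale}
Let $N<\infty$, and let $\Sigma$ be positive and invertible with trace $1$. Let $(f_j)_{j=0}^J$ be a bounded $\HC$-valued martingale with respect to a filtration $(\FC_j)$, and let $W_j\ge0$ be bounded $\FC_j$-measurable random operators. Suppose that
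\[
\E\,f_J\otimes f_J\le\Sigma,\qquad\E\Big[\sum_{j=k}^JW_j\,\Big|\,\FC_k\Big]\le\mathrm{Id},\quad0\le k\le J.
\]
Then
\[
\Big(\E\sum_{j=0}^J\langle W_jf_j,f_j\rangle\Big)^{1/2}\le\frac1\pi\EC(\Sigma)+4.
\]
\end{proposition}

\begin{proof}
Put $\alpha_j=\tr(\Sigma W_j)$. A positive operator is bounded by its trace, so $W_j\le\alpha_j\Sigma^{-1}$. Define the clock by $\tau_0=0$ and $\tau_{j+1}=\tau_j+\alpha_j$, and note that $\tau_{j+1}$ is $\FC_j$-measurable. Let $B(t)=W_j/\alpha_j$ for $\tau_j\le t<\tau_{j+1}$, and $B(t)=0$ for $t\ge\tau_{J+1}$. Then $0\le B\le\Sigma^{-1}$. For random functions $X:[0,\infty)\to\HC$ we use the seminorm
\[
\NC(X)=\Big(\E\int_0^\infty\langle B(t)X(t),X(t)\rangle\,dt\Big)^{1/2}.
\]

Let $\Delta_0=f_0$ and $\Delta_j=f_j-f_{j-1}$. All kernels below are deterministic, locally square integrable, and zero on $(-\infty,0)$. For an operator-valued kernel $K$, set
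\[
X_K(t)=\sum_{j=0}^JK(t-\tau_j)\Delta_j.
\]
If $\tau_k\le t<\tau_{k+1}$, only the terms with $j\le k$ contribute. In particular, the constant kernel $1$ gives $X_1(t)=f_k$ there, and the quantity to be estimated is $\NC(X_1)$.

We need two inequalities. The first, for square integrable $K$, is
\begin{equation}\label{Eq:Isometry}
\E\int_0^\infty\|X_K\|^2dt\le\int_0^\infty\tr(K\Sigma K^*)\,dt.
\end{equation}
Indeed, let $G(s)=\int_\R K(t)^*K(t+s)\,dt$, a bounded continuous function. The left-hand side is $\sum_{i,j}\E\langle G(\tau_j-\tau_i)\Delta_i,\Delta_j\rangle$. For $i<j$ the vector $G(\tau_j-\tau_i)\Delta_i$ is $\FC_{j-1}$-measurable, so the off-diagonal terms vanish. The diagonal terms add up to $\tr(G(0)\,\E f_J\otimes f_J)\le\tr(G(0)\Sigma)$.

The second inequality, for a scalar kernel $\eta\in L^2(0,\infty)$, is
\begin{equation}\label{Eq:Factor}
\NC(X_{\eta*K})^2\le\|\eta\|_2^2\ \E\int_0^{\tau_{J+1}}\|X_K\|^2ds.
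\end{equation}
To prove it, put $Y_k=\int_{\tau_k}^{\tau_{k+1}}X_K\otimes X_K\,ds$, which is positive and $\FC_k$-measurable. Since $X_{\eta*K}=\eta*X_K$, the Cauchy--Schwarz inequality and Fubini's theorem give
\begin{align*}
\NC(X_{\eta*K})^2&\le\|\eta\|_2^2\ \E\int_0^\infty\int_s^\infty\langle B(t)X_K(s),X_K(s)\rangle\,dt\,ds\\
&\le\|\eta\|_2^2\sum_k\E\tr\Big(Y_k\sum_{j\ge k}W_j\Big)\le\|\eta\|_2^2\sum_k\E\tr Y_k,
\end{align*}
where we conditioned on $\FC_k$ in the last step. This is \eqref{Eq:Factor}.

Now split the constant kernel as $1=K_1+K_2+K_3$, where
\[
K_1(t)=1-e^{-t},\qquad K_2(t)=e^{-t}-e^{-t\Sigma^{-1}},\qquad K_3(t)=e^{-t\Sigma^{-1}}.
\]

\emph{The slow part.} Let $f_k^*=\max_{j\le k}\|f_j\|$ and $f_{-1}^*=0$. Since $\tr\Sigma=1$, we have $\E[\sum_{j\ge k}\alpha_j\,|\,\FC_k]\le1$. By Doob's inequality,
\[
\E\sum_j\alpha_j\|f_j\|^2\le\E\sum_k\big((f_k^*)^2-(f_{k-1}^*)^2\big)\sum_{j\ge k}\alpha_j\le\E(f_J^*)^2\le4.
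\]
As $K_1=e^{-t}*1$, inequality \eqref{Eq:Factor} gives $\NC(X_{K_1})^2\le2$.

\emph{The fast part.} We use $B\le\Sigma^{-1}$, and apply \eqref{Eq:Isometry} to $\Sigma^{-1/2}K_3$:
\[
\NC(X_{K_3})^2\le\sum_l\int_0^\infty e^{-2t/\lambda_l}dt=\frac12.
\]

\emph{The main part.} In an eigenbasis of $\Sigma$, the Laplace transform of $K_2$ is diagonal, with entries $(1-\lambda_l)(1+z)^{-1}(1+\lambda_lz)^{-1}$. Put
\[
\sigma(\xi)=\Big(\frac1{1+\xi^2}\sum_l\frac{\lambda_l}{1+\lambda_l^2\xi^2}\Big)^{1/2},\qquad\xi\in\R.
\]
The function $(1+\xi^2)\sigma(\xi)$ is bounded above and away from zero. It therefore equals $|O(i\xi)|^2$ for an outer function $O$ which is invertible in $H^\infty$ of the right half-plane. By the Paley--Wiener theorem, there are square integrable kernels $\eta$ and $L$ with respective Laplace transforms
\[
\frac{O(z)}{1+z}\qquad\text{and}\qquad\operatorname{diag}\Big(\frac{1-\lambda_l}{(1+\lambda_lz)O(z)}\Big).
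\]
Then $K_2=\eta*L$, and Plancherel's theorem shows that
\[
\|\eta\|_2^2=\frac1{2\pi}\int_\R\sigma\,d\xi,\qquad\int_0^\infty\tr(L\Sigma L^*)\,dt\le\frac1{2\pi}\int_\R\sigma\,d\xi.
\]
Combining \eqref{Eq:Isometry} and \eqref{Eq:Factor}, we get $\NC(X_{K_2})\le\frac1\pi\int_0^\infty\sigma\,d\xi$.

The interval $[0,1]$ contributes at most $1$ to the last integral. For $\xi=1/t\ge1$ we use
\[
\frac1{1+\lambda^2\xi^2}\le\min\Big\{1,\frac{t^2}{\lambda^2}\Big\}\le\sum_{i\ge1}3\cdot4^{-i}\,\1_{\{\lambda\le2^it\}}.
\]
The weights $3\cdot4^{-i}$ add up to $1$, so Minkowski's inequality yields
\[
\xi\sigma(\xi)\le\Big(\sum_{i\ge1}3\cdot4^{-i}\Lambda(2^it)^2\Big)^{1/2}\le\Lambda(t)+\sqrt3\sum_{i\ge1}2^{-i}\big(\Lambda(2^it)-\Lambda(t)\big).
\]
Since $\Lambda=1$ on $[1,\infty)$, we have $\int_0^1(\Lambda(2^it)-\Lambda(t))\frac{dt}t=i\log2$. Hence $\int_0^\infty\sigma\,d\xi\le\EC(\Sigma)+1+2\sqrt3\log2$. Adding the three parts,
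\[
\NC(X_1)\le\frac1\pi\EC(\Sigma)+\frac{1+2\sqrt3\log2}{\pi}+\sqrt2+\frac1{\sqrt2}\le\frac1\pi\EC(\Sigma)+4.\qedhere
\]
\end{proof}

\subsection{Returning to the disc}\label{Subsec:Upper}

To preserve the leading constant, we must compare $\PC$ with a martingale model at a cost independent of $N$. For $\|\mu\|_\IC$ the model is $\PC^d$. For $\|\mu\|_\KC$ we put
\[
\rho_j=1-2^{-j},\qquad\kappa_j(w)=\frac{1-\rho_j}{1-\rho_j|w|^2},\qquad j\ge0,
\]
so that $\kappa_j(w)$ decreases from $1$ to $0$ as $j$ increases, and we use
\[
\PC^bf(w)=\sum_{j\ge0}\big(\kappa_j(w)-\kappa_{j+1}(w)\big)\PC f(\rho_jw).
\]

\begin{lemma}\label{Lemma:Comparison}
If $N<\infty$, then
\[
\|\PC f-\PC^df\|_\mu+\|\PC f-\PC^bf\|_\mu\lesssim\|\mu\|_\IC^{1/2}\|f\|_2.
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{Thm:Cov}$(i)$ and \ref{Thm:Main}$(i)$]
The second statement follows from the first and \eqref{Eq:Rank}. For the first, the projections of $f$ onto the spans of $\{e_l\}_{l\in F}$ have covariances $\Sigma_F$, and converge to $f$ in $L^2$. By lower semicontinuity, compression of $\mu$, and scaling, we may assume that $N<\infty$ and that $\Sigma$ is invertible with trace $1$.

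Suppose that $\|\mu\|_\IC\le1$. On $(\T,m)$, let $\FC_j$ be generated by $\DC_j$, and put
\[
f_j=\E[f\,|\,\FC_j],\qquad W_j=\sum_{I\in\DC_j}\frac{\mu(T_I)}{|I|}\1_I.
\]
Jensen's inequality gives $\E f_j\otimes f_j\le\Sigma$. On $I\in\DC_k$, the conditional expectation of $\sum_{j\ge k}W_j$ given $\FC_k$ is $\mu(Q_I)/|I|\le\mathrm{Id}$. Proposition \ref{Prop:Martingale}, with $J\to\infty$, shows that $\|\PC^df\|_\mu\le\frac1\pi\EC(\Sigma)+4$. Lemma \ref{Lemma:Comparison} finishes this case.

Suppose instead that $\|\mu\|_\KC\le1$. Let $Z_j$ be the point where a planar Brownian motion started at $0$ first meets the circle $|z|^2=\rho_j$, and let $\FC_j$ be generated by $Z_0,\dots,Z_j$. Then $Z_j$ is uniformly distributed on its circle, and $h(Z_j)$ is a martingale for each harmonic $h$ on $\D$. With $P(z)=(1-|z|^2)/|1-z|^2$, put
\[
f_j=\PC f(Z_j),\qquad W_j=\int_\D\big(\kappa_j(w)-\kappa_{j+1}(w)\big)P(\bar wZ_j)\,d\mu(w).
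\]
We have $\E f_j\otimes f_j=\sum_n\rho_j^{|n|}\hat f(n)\otimes\hat f(n)\le\Sigma$. Since $z\mapsto P(\bar wz)$ is harmonic,
\[
\E\Big[\sum_{j\ge k}W_j\,\Big|\,\FC_k\Big]=\int_\D\kappa_k(w)P(\bar wZ_k)\,d\mu(w)=\int_\D\frac{1-|Z_k|^2}{|1-\bar wZ_k|^2}\,d\mu(w)\le\mathrm{Id}.
\]
So Proposition \ref{Prop:Martingale} applies. Expanding in Fourier series, we find that $\E P(\bar wZ_j)=1$ and $\E[P(\bar wZ_j)f_j]=\PC f(\rho_jw)$. Write $d\mu=\Omega\,d(\tr\mu)$. For each $w$, apply Jensen's inequality to the convex function $x\mapsto\langle\Omega(w)x,x\rangle$, and then integrate in $w$. This gives
\[
\|\PC^bf\|_\mu^2\le\E\sum_{j\ge0}\langle W_jf_j,f_j\rangle\le\Big(\frac1\pi\EC(\Sigma)+4\Big)^2.
\]
As $\|\mu\|_\IC\lesssim\|\mu\|_\KC$, Lemma \ref{Lemma:Comparison} again concludes the proof.
\end{proof}

\subsection{The three lemmas}\label{Subsec:Lemmas}

\subsubsection{Proof of Lemma \ref{Lemma:Intensity}}

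Let $e=\sum_lb_le_l$ be a unit vector. We have to bound $\int_\D\Theta|\langle e,\phi\rangle|^2dA_1$, where either $\Theta=\1_{Q_I}/|I|$ or $\Theta(w)=(1-|z|^2)/|1-\bar zw|^2$. In both cases there are $\delta\in(0,1]$ and a probability density $p$ on $\T$ such that, for $0<r<1$, $\zeta\in\T$, and $n\ne0$,
\begin{equation}\label{Eq:Weight}
r\Theta(r\zeta)\le p(\zeta),\qquad|\hat p(n)|\le\frac1{|n|\delta},\qquad\int_\T\Theta(r\zeta)\,dm(\zeta)\le\min\Big\{1,\frac{2\delta}{1-r^2}\Big\}.
\end{equation}
In the first case, take $\delta=|I|$ and $p=\1_I/|I|$. In the second, take $\delta=1-|z|$ and $p=\Theta|_\T$. Then $|\hat p(n)|=|z|^{|n|}$, the integral equals $(1-|z|^2)/(1-r^2|z|^2)$, and the first inequality follows from $|1-rv|^2-r|1-v|^2=(1-r)(1-r|v|^2)$.

Write $\langle e,\phi\rangle=\sum_j\overline{h_j}g_j$, with $g_j(w)=\sum_{l\le j}a_{jl}b_l\bar w^{n_l}$. Since $\sum_l|a_{jl}b_l|\le1$, we have $|g_j|\le1$ and $|g_j(r\zeta)-g_j(\zeta)|\le n_j(1-r^2)$. At the point $w=r\zeta$, therefore,
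\[
|\langle e,\phi\rangle|^2\le\sum_j|h_j|^2|g_j(\zeta)|^2+2\sum_jn_j(1-r^2)|h_j|^2+\sum_{i\ne j}|h_ih_j|.
\]
The last two sums are radial. By \eqref{Eq:Beta} and \eqref{Eq:Weight}, their integrals against $\Theta\,dA_1$ total at most $4N/q+4N^2/q^2$.

For the first sum, let $k$ be the least positive integer with $\delta q^{2k}\ge q^{-1/2}$. A term with $j<k$ contributes at most
\[
2\delta\int_\D|h_j|^2dA\le2\delta M_j\le2q^{-1/2}.
\]
A term with $j\ge k$ contributes at most
\[
\int_\D\frac{|h_j|^2}{|w|}dA_1\int_\T|g_j|^2p\,dm\le\int_\T|g_j|^2p\,dm.
\]
If $l\ne l'$ and $\max\{l,l'\}>k$, then $|n_l-n_{l'}|\ge\frac12q^{2k+1}$, and hence $|\hat p(n_l-n_{l'})|\le2q^{-1/2}$. Expanding the square, we obtain
\[
\int_\T|g_j|^2p\,dm\le\int_\T\Big|\sum_{l\le k}a_{jl}b_l\bar\zeta^{n_l}\Big|^2p\,dm+\sum_{l>k}|a_{jl}b_l|^2+2q^{-1/2}.
\]
Now sum over $j\ge k$. Since the $k$th corner is contractive, the first terms add up to at most $\sum_{l\le k}|b_l|^2$. Since the columns have norm at most $1$, the second terms add up to at most $\sum_{l>k}|b_l|^2$. Together these give $1$, and the remaining errors total at most $CN^2q^{-1/2}$. \qed

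\subsubsection{Proof of Lemma \ref{Lemma:Matrix}}

We place the eigenvalues as point masses on the circle, and build $a$ from the orthogonal polynomials of the resulting measure.

\paragraph{Placing the masses.}
For $k\ge0$, let
\[
B_k=\{l;\ 2^{-k-1}<\lambda_l\le2^{-k}\},\qquad\beta_k=\sum_{l\in B_k}\lambda_l,\qquad\Lambda_k=\Lambda(2^{-k}).
\]
Thus $\Lambda_0=1$ and $\beta_k=\Lambda_k^2-\Lambda_{k+1}^2$. For each nonempty $B_k$, divide $[0,1)$ into intervals of lengths $\lambda_l/\beta_k$, $l\in B_k$, and pick a point $\theta_l$ in the interior of each. We arrange that all $N$ points are distinct, and label them so that $\theta_1<\dots<\theta_N$. This fixes the ordering of the eigenvalues. Put
\[
\nu_k=\sum_{l\in B_k}\lambda_l\delta_{\theta_l},\qquad\nu=\sum_k\nu_k.
\]
The measure $\nu_k-\beta_km$ has mass zero on each interval of the $k$th partition. It therefore has a periodic primitive bounded by $2^{-k}$.

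For $x\ge0$, let $\gamma(x)$ be the infimum of $\|g\|_{L^2(\nu)}$ over analytic polynomials $g$ of degree at most $x$ with constant term $1$. The function $\gamma$ is nonincreasing, and equals $1$ on $[0,1)$.

\paragraph{The matrix.}
Let $z_n(\theta)=e^{2\pi in\theta}$. Apply the Gram--Schmidt process in $L^2(\nu)$ to $z_0,z_1,z_{-1},z_2,z_{-2},\dots$. Call the resulting vectors $\chi_n$, with $\chi_n=0$ when $z_n$ lies in the span of its predecessors. The number $\langle z_n,\chi_n\rangle_\nu$ is the distance from $z_n$ to that span. Multiplying by $z_{-n}$, and conjugating if $n>0$, we see that this distance is at least $\gamma(2|n|)$.

By Bessel's inequality,
\[
Rg=-i\sum_{n\ne0}\sgn(n)\langle g,\chi_n\rangle_\nu\,z_n
\]
defines a contraction from $L^2(\nu)$ to $L^2(0,1)$. Let $J_j=(\theta_j,\theta_{j+1})$, where $\theta_{N+1}=1$, and set
\[
a_{jl}=\frac1{(\lambda_l|J_j|)^{1/2}}\int_{J_j}R\1_{\{\theta_l\}}\,dm,\qquad l\le j.
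\]
This is the lower triangular part of the matrix of $R$ with respect to two orthonormal systems, so it has contractive corners. The vector $v=(|J_j|^{1/2})_j$ has norm at most $1$, and
\[
\langle ay,v\rangle=\sum_l\int_{\theta_l}^1R\1_{\{\theta_l\}}\,dm=\sum_{n\ne0}\frac{\langle z_n-1,\chi_n\rangle_\nu}{2\pi|n|}.
\]
Since $\chi_n\perp1$ for $n\ne0$, we conclude that
\begin{equation}\label{Eq:Gamma}
\|ay\|\ge\frac1\pi\sum_{n\ge1}\frac{\gamma(2n)}{n}\ge\frac1\pi\int_2^\infty\gamma(x)\frac{dx}x.
\end{equation}

\paragraph{A Szeg\H{o}-type estimate.}
Let $c=1/(48\pi)$, and put
\[
x_k=c\,2^k\Lambda_k^2,\qquad\varepsilon_k=4\sum_{i\ge k}2^{(k-i)/2}(\Lambda_i-\Lambda_{i+1}).
\]
Note that $\sum_k\varepsilon_k\le16$. We claim that
\begin{equation}\label{Eq:Szego}
\gamma(x_k)\ge\Lambda_k-\varepsilon_k.
\end{equation}
We may assume that $n=\lfloor x_k\rfloor\ge1$. Let $V$ be the de la Vall\'ee Poussin kernel of order $n$. It is a real trigonometric polynomial of degree less than $2n$, with $\hat V=1$ on $[-n,n]$ and $\|V\|_1\le3$. By Bernstein's inequality, $\|V'\|_1\le12\pi n$. The real functions $u_i=V*(\nu_i-\beta_im)$ have mean zero, and satisfy
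\[
\|u_i\|_\infty\le12\pi n2^{-i}\le\tfrac14\,2^{k-i}\Lambda_k^2,\qquad\|u_i\|_1\le4\beta_i.
\]
Hence $u=\Lambda_k^{-2}\sum_{i\ge k}u_i$ satisfies $\|u\|_\infty\le\frac12$. Moreover, $\beta_i\le2\Lambda_k(\Lambda_i-\Lambda_{i+1})$ for $i\ge k$, so
\[
\|u\|_2^2\le\frac1{\Lambda_k^2}\Big(\sum_{i\ge k}2^{(k-i)/2}\beta_i^{1/2}\Big)^2\le\frac4{\Lambda_k^2}\sum_{i\ge k}2^{(k-i)/2}\beta_i\le\frac{2\varepsilon_k}{\Lambda_k}.
\]
Let $g$ be an analytic polynomial of degree at most $n$ with constant term $1$. Then $|g|^2$ has its frequencies in $[-n,n]$, and $\int\log|g|\,dm\ge0$. Jensen's inequality and the bound $\log(1+u)\ge u-u^2$ give
\[
\int|g|^2d\nu\ge\sum_{i\ge k}\int|g|^2d\nu_i=\Lambda_k^2\int|g|^2(1+u)\,dm\ge\Lambda_k^2e^{-\|u\|_2^2}.
\]
Thus $\gamma(x_k)\ge\Lambda_k(1-\frac12\|u\|_2^2)$, which proves \eqref{Eq:Szego}.

\paragraph{Summation.}
The numbers $x_k$ need not increase, so we pass to $X_k=\max_{i\le k}x_i$. We have $X_0=c$ and $X_{k-1}\le X_k\le2X_{k-1}$. Also, $X_k=x_k$ whenever $X_k>X_{k-1}$. By \eqref{Eq:Szego} and summation by parts, with all sums taken over those $k\ge1$ for which $\Lambda_k>0$,
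\begin{align*}
\int_c^\infty\gamma(x)\frac{dx}x&\ge\sum_k(\Lambda_k-\varepsilon_k)\log\frac{X_k}{X_{k-1}}\ge\sum_k(\Lambda_k-\Lambda_{k+1})\log\frac{X_k}{c}-16\\
&\ge\sum_k(\Lambda_k-\Lambda_{k+1})\Big(k\log2-2\log\frac1{\Lambda_k}\Big)-16\\
&\ge\log2\sum_k\Lambda_k-2\int_0^1\log\frac1s\,ds-16.
\end{align*}
Finally, $\EC(\Sigma)\le\log2\,(1+\sum_{k\ge1}\Lambda_k)$ and $\int_c^2\gamma\,\frac{dx}x\le\log\frac2c$. The lemma now follows from \eqref{Eq:Gamma}. \qed

\subsubsection{Proof of Lemma \ref{Lemma:Comparison}}

Assume that $\|\mu\|_\IC\le1$. Both differences vanish at the origin, which we ignore. In the coordinates $w=(1-t)e^{2\pi ix}$, the tile $T_I$ is the rectangle $I\times[|I|/2,|I|)$.

A $C^1$ function on an interval $[\alpha,\beta]$ of length $\ell$ satisfies
\begin{equation}\label{Eq:Sobolev}
u(x)=\frac1\ell\int_\alpha^\beta\big(u(s)+k(x,s)\,\ell u'(s)\big)\,ds,\qquad|k|\le1,
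\end{equation}
where $\ell k(x,s)$ equals $s-\alpha$ for $s<x$ and $s-\beta$ for $s>x$. Applied in both variables, this writes a function on $T_I$ as an average of constant vectors multiplied by bounded scalar functions. For $e\in\HC$ and scalar $|\psi|\le1$, we have $\|\1_{T_I}\psi e\|_\mu^2\le|I|\|e\|^2$. We use Minkowski's inequality and the Cauchy--Schwarz inequality on each tile, and sum over the tiles, to obtain
\begin{equation}\label{Eq:Tiles}
\|u\|_\mu^2\lesssim\sum_{a,b\in\{0,1\}}\int_0^1\int_0^1\|t^{a+b}\partial_x^a\partial_t^bu\|^2\,dx\,\frac{dt}t.
\end{equation}
Here the derivatives are taken inside the tiles, and are assumed to extend continuously to each closed rectangle.

We shall bound the terms of \eqref{Eq:Tiles} by Plancherel's theorem, using the majorants
\[
\omega_n(t)=(|n|t)^{1/2}(1+|n|t)^2(1-t)^{|n|-1},\qquad\int_0^1\omega_n(t)^2\frac{dt}t\lesssim1,\quad n\ne0.
\]

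\paragraph{The case $u=\PC f-\PC^bf$.}
Summation by parts gives
\[
u=\sum_{n\ne0}b_n(t)(1-t)^{|n|}\hat f(n)e^{2\pi inx},\qquad b_n=\sum_{j\ge1}(1-\kappa_j)\big(\rho_j^{|n|}-\rho_{j-1}^{|n|}\big).
\]
With $s=t(2-t)$, we have $1-\kappa_j=\rho_js/(2^{-j}+\rho_js)$. It follows that
\[
t|\partial_t\kappa_j|\le1-\kappa_j\le\min\{1,2^{j+1}t\}\le(2^{j+1}t)^{1/2}.
\]
Furthermore, $\sum_j2^{j/2}(\rho_j^{|n|}-\rho_{j-1}^{|n|})\lesssim|n|^{1/2}$, because the differences add up to $1$ and the $j$th is at most $|n|2^{-j}$. Hence $|b_n|+t|b_n'|\lesssim(|n|t)^{1/2}$. The $n$th Fourier coefficient of each function $t^{a+b}\partial_x^a\partial_t^bu$ thus has norm $\lesssim\omega_n(t)\|\hat f(n)\|$, and \eqref{Eq:Tiles} gives $\|u\|_\mu\lesssim\|f\|_2$.

\paragraph{The case $u=\PC f-\PC^df$.}
If $a+b\ge1$, only $\PC f$ contributes, and the Fourier coefficients are again $\lesssim\omega_n(t)\|\hat f(n)\|$. The term $a=b=0$ is a square function comparing a convolution with a martingale. Such estimates are standard, cf.\ \cite{JKRW}, and we include the short argument.

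Let $E_j$ denote averaging over the arcs of $\DC_j$, and let $P_rf$ be the restriction of $\PC f$ to the circle of radius $r$. Write $f=\hat f(0)+\sum_{k\ge0}g_k$, where $g_k$ has frequencies $2^k\le|n|<2^{k+1}$. We claim that
\begin{equation}\label{Eq:Almost}
\|P_{1-t}g_k-E_jg_k\|_2\lesssim2^{-|j-k|/2}\|g_k\|_2,\qquad2^{-j-1}\le t<2^{-j}.
\end{equation}
If $k\le j$, both terms are within $C2^{k-j}\|g_k\|_2$ of $g_k$, by Plancherel's theorem and Poincar\'e's inequality respectively. If $k>j$, then $\|P_{1-t}g_k\|_2\le\exp(-2^{k-j-1})\|g_k\|_2$. For the other term, let $G$ be the periodic primitive of $g_k$ with mean zero, so that $\|G\|_2\lesssim2^{-k}\|g_k\|_2$. Applying \eqref{Eq:Sobolev} on disjoint intervals of length $2^{-k}$, we get
\[
\|E_jg_k\|_2^2\le2^{j+2}\sum_{i=0}^{2^j-1}\|G(i2^{-j})\|^2\lesssim2^j\big(2^k\|G\|_2^2+2^{-k}\|g_k\|_2^2\big)\lesssim2^{j-k}\|g_k\|_2^2.
\]
This proves \eqref{Eq:Almost}. By Young's inequality, the remaining term of \eqref{Eq:Tiles} is
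\[
\lesssim\sum_{j\ge0}\Big(\sum_{k\ge0}2^{-|j-k|/2}\|g_k\|_2\Big)^2\lesssim\|f\|_2^2.
\]
Lemma \ref{Lemma:Comparison} follows, and with it Theorems \ref{Thm:Main} and \ref{Thm:Cov}. \qed

\begin{thebibliography}{99}

\bibitem{ACN} J. R. Angelos, C. C. Cowen, and S. K. Narayan, \emph{Triangular truncation and finding the norm of a Hadamard multiplier}, Linear Algebra Appl. 170 (1992), 117--135.

\bibitem{DKZ} G. Da Prato, S. Kwapie\'n, and J. Zabczyk, \emph{Regularity of solutions of linear stochastic equations in Hilbert spaces}, Stochastics 23 (1987), 1--23.

\bibitem{Garnett} J. B. Garnett, \emph{Bounded analytic functions}, revised first edition, Springer, New York, 2007.

\bibitem{Goldberg} M. Goldberg, \emph{Asymptotic properties of the vector Carleson embedding theorem}, Proc. Amer. Math. Soc. 130 (2002), 529--531.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities}, Cambridge University Press, 1934.

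\bibitem{JKRW} R. L. Jones, R. Kaufman, J. M. Rosenblatt, and M. Wierdl, \emph{Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems 18 (1998), 889--935.

\bibitem{Katz} N. H. Katz, \emph{Matrix valued paraproducts}, J. Fourier Anal. Appl. 3 (1997), 913--921.

\bibitem{Mei} T. Mei, \emph{Notes on matrix valued paraproducts}, Indiana Univ. Math. J. 55 (2006), 747--760.

\bibitem{NPTV} F. Nazarov, G. Pisier, S. Treil, and A. Volberg, \emph{Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts}, J. Reine Angew. Math. 542 (2002), 147--171.

\bibitem{NTV} F. Nazarov, S. Treil, and A. Volberg, \emph{Counterexample to the infinite-dimensional Carleson embedding theorem}, C. R. Acad. Sci. Paris S\'er. I Math. 325 (1997), 383--388.

\bibitem{Rydhe} E. Rydhe, \emph{Two more counterexamples to the infinite dimensional Carleson embedding theorem}, arXiv:1608.06728.

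\bibitem{RydheHankel} E. Rydhe, \emph{Vectorial Hankel operators, Carleson embeddings, and notions of BMOA}, arXiv:1604.05505.

\bibitem{Tandori} K. Tandori, \emph{\"Uber die orthogonalen Funktionen. X (Unbedingte Konvergenz)}, Acta Sci. Math. (Szeged) 23 (1962), 185--221.

\end{thebibliography}

\end{document}
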